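\documentclass[amsmath,amssymb,aps,pre,showkeys]{revtex4}
\usepackage{bm,hyperref}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\ue}{\mathrm{e}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\rB}{\bar{\mathsf{B}}}

\begin{document}

\title{Fluid-particle separation in a slow telegraph flow of arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the separation of two fluid particles in a smooth flow whose Lagrangian strain is a multi-valued telegraph noise, i.e.~a Markov process jumping among finitely many matrices. We treat the limit of small jump rate $\nu$ in every dimension, with no assumption on the matrices. For every real $n>0$, the growth rate of the $n$-th moment differs from its frozen value by $g(n)\nu^{1/K(n)}$ at leading order. The function $K(n)$ is convex and piecewise linear, and is fixed by finitely many products of Jordan components of the strain. We also determine the amplitude $g(n)$. All Lyapunov exponents converge, to limits that solve an optimization problem and can differ from the averaged eigenvalues. Their correction is at most of order $\nu\ln(1/\nu)$ in 2D and for matrices with algebraic entries, while in 3D it can decay arbitrarily slowly. For the 3D incompressible flow with isotropic covariance, we obtain the limiting Lyapunov exponent and the growth rates in closed form.
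\end{abstract}

\keywords{Random flow, Batchelor regime, pair separation, slow Markov switching}
\maketitle

\section{Introduction}

Few random flows with a finite correlation time allow one to calculate how two nearby fluid particles move apart \cite{FGV01}. At distances where the velocity is smooth, their separation obeys
\begin{equation}
 \ud_t\bm R(t)=\sigma(t)\bm R(t)\;,
\end{equation}
where $\sigma$ is the $d\times d$ Lagrangian strain. We write $\bm R(t)=W(t)\bm R(0)$ and take $\bm R(0)$ uniformly distributed on the unit sphere, independently of the strain. The quantities of interest are the growth rates of the moments and the senior Lyapunov exponent,
\begin{equation}
 \gamma(n)=\lim_{t\to\infty}t^{-1}\ln\langle R^n(t)\rangle\;,\qquad
 \lambda=\lim_{t\to\infty}t^{-1}\langle\ln R(t)\rangle\;.
\end{equation}
In $\lambda$, and in $\gamma(n)$ for $n>0$, one may replace $R$ by the operator norm $\|W\|$.

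Falkovich and Martins Afonso \cite{FMA07} modelled the strain by telegraph noises of amplitude $a$ and correlation time $1/\nu$. For a 2D incompressible flow they found the slow limit to be singular. From the orders $n=2,4,6,8$ they extrapolated $\gamma(n)\propto a^{n/(n+1)}\nu^{1/(n+1)}$, with an unidentified coefficient, and $\lambda\propto\nu$. The growing number of noises kept them from higher dimensions.

The fast limit is accessible to a general perturbation theory \cite{MS23}. The slow limit has been studied for 2D systems \cite{AK89,CFKL95} and, in any dimension, for matrices with non-negative off-diagonal entries. If each matrix of the latter kind is irreducible, $\lambda$ tends to the mean leading eigenvalue \cite{BLSS23}, and the correction of order $\nu$ is known \cite{MSS24}. Periodic examples show that this limit can fail without irreducibility \cite{MSS24,BLSS24}. For even $n$ the moments obey a finite linear system, where Jordan blocks produce fractional powers in the usual way \cite{MBO97}. To our knowledge, neither the limit of $\lambda$ for general matrices nor the singularity of $\gamma(n)$ for general matrices and real $n$ has been determined.

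In this paper we determine both. The strain takes the values $\sigma_1,\dots,\sigma_N$ ($N\ge2$), which are arbitrary real matrices. It is a stationary irreducible Markov process, jumping from $i$ to $j\ne i$ at rate $\nu q_{ij}$. We denote by $p_i$ its stationary probabilities and set $q_i=\sum_jq_{ij}$ and $\bar q=\sum_ip_iq_i$. The $\sigma_i$ and $q_{ij}$ are fixed and $\nu\to0$. We write $\alpha_i$ for the largest real part of an eigenvalue of $\sigma_i$, and $\alpha=\max_i\alpha_i$.

The interval between two jumps is a \emph{stay}. During a stay in state $i$ the evolution is
\begin{equation} \label{modes}
 \ue^{t\sigma_i}=\sum_{\ell\in L_i}t^{m_\ell}\ue^{\mu_\ell t}B_\ell\;,\qquad
 B_\ell=\frac{(\sigma_i-\mu_\ell)^{m_\ell}}{m_\ell!}P_{i,\mu_\ell}\ne0\;,
\end{equation}
where $P_{i,\mu}$ is the spectral projector of the eigenvalue $\mu$. We call the at most $d$ terms of this sum \emph{modes}. A \emph{path} is a sequence of states $i_1,\dots,i_k$ with all $q_{i_ri_{r+1}}>0$. A \emph{word} $w$ of length $|w|=k$ over this path is a choice of one mode $\ell_r\in L_{i_r}$ for each $r$, and $B_w=B_{\ell_k}\cdots B_{\ell_1}$. The word is \emph{open} if $B_w\ne0$. It is a \emph{loop} if $q_{i_ki_1}>0$ and $\tr B_w\ne0$. We shall prove the following.

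(i) Let $n>0$. Give a mode the weight $h_\ell=1+nm_\ell$ if $\re\mu_\ell=\alpha$, and $h_\ell=0$ otherwise. Let $h(w)$ be the total weight of a word, and
\begin{equation} \label{K}
 K(n)=\max\Big\{1,\ \sup_{\text{loops }w}\frac{h(w)}{|w|}\Big\}\;.
\end{equation}
Then only loops with $|w|\le(Nd)^2$ are needed in (\ref{K}), and
\begin{equation} \label{main}
 \gamma(n)=n\alpha+g(n)\,\nu^{1/K(n)}+o\big(\nu^{1/K(n)}\big)\;.
\end{equation}
The amplitude is given by (\ref{g}) below, and is positive whenever $K>1$.

(ii) Let the successive stays be in the states $i_r$ and last $t_r=\tau_r/\nu$, so that the law of the $(i_r,\tau_r)$ does not depend on $\nu$. Define
\begin{equation} \label{F}
 S_k(\theta)=\max_{w\text{ open over }i_1,\dots,i_k}\ \sum_{r=1}^k\big(\tau_r\re\mu_{\ell_r}+\theta m_{\ell_r}\big)\;,\qquad
 F(\theta)=\bar q\lim_{k\to\infty}\frac{\langle S_k(\theta)\rangle}{k}\;.
\end{equation}
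Then, for all matrices,
\begin{equation} \label{limit}
 \lim_{\nu\to0}\lambda=F(0)\;.
\end{equation}

(iii) If $d=2$, or if every $\sigma_i$ has simple eigenvalues, or if all the entries are algebraic numbers, then
\begin{equation} \label{rate}
 \lambda=F\big(\nu\ln(1/\nu)\big)+O(\nu)\;.
\end{equation}
Without such a condition, (\ref{limit}) can be reached arbitrarily slowly, already for $d=3$.

Several ideas are borrowed. We use an inequality of Morris \cite{M16}, stated below. The rescaling in subsection \ref{red} adapts the ultrametric extremal norms of Breuillard \cite{B21}. That a degenerating random product is governed by a non-Archimedean exponent was shown by Dujardin and Favre \cite{DF18} for meromorphic families in $SL(2,\mathbb C)$. Growth along optimal itineraries appears, for non-negative systems, in \cite{BLSS24b}.

Section \ref{mom} derives (i), and section \ref{lyap} derives (ii) and (iii). Sections \ref{2d} and \ref{3d} apply them to 2D and 3D flows, and section \ref{conc} concludes. Throughout, $\nu\le1$, and $C$ denotes constants independent of $\nu$ and of the number of stays.

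\section{Growth rates of the moments} \label{mom}

We fix $n>0$. The limit $\gamma(n)$ exists because $\max_i\langle\|W(t)\|^n\rangle_i$ is submultiplicative in $t$ and comparable with the stationary average (the subscript indicates the initial state). Subtracting $\alpha$ from every $\sigma_i$ lowers $\gamma$ by $n\alpha$, so we set $\alpha=0$ in the derivation. A mode is then \emph{leading} if $\re\mu_\ell=0$, and \emph{damped} otherwise. Let $q_*$ be the smallest $q_i$ among the states that have a leading mode. The realizations without jumps give
\begin{equation} \label{nojump}
 \gamma\ge-\nu q_*\;.
\end{equation}

\subsection{Sum over the jumps}

Let $D=Nd$. For a measure $M$ on complex $D\times D$ matrices, put
\[
 I_k(M)=\int\|X_k\cdots X_1\|^n\,\ud M(X_1)\cdots\ud M(X_k)\;,\qquad
 \rho(M)=\lim_{k\to\infty}I_k^{1/k}=\inf_kI_k^{1/k}\;,
\]
assuming $I_1<\infty$. The number $\rho$ is unchanged by a common conjugation of the matrices. It is also unchanged if a matrix is multiplied by $c>0$ and its weight is divided by $c^n$.

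Theorem 1.1 of \cite{M16} states that, for any measure on real $d'\times d'$ matrices with $I_1<\infty$, one has $I_{d'}\le C\rho I_1^{d'-1}$, with $C$ depending only on $d'$ and $n$. We take $d'=2D$ and apply it to $k$-fold products:
\begin{equation} \label{morris}
 I_{2Dk}\le C\rho^kI_k^{2D-1}\;,\qquad \rho^k\le I_k\;.
\end{equation}
Thus $\rho=0$ exactly when $I_{2D}=0$. If $\rho>0$, the two bounds that (\ref{morris}) gives for $\rho$ both tend to it as $k\to\infty$. In either case, convergence of every $I_k$ along a family of measures implies convergence of $\rho$.

Let $E_{ji}$ be the $N\times N$ matrix whose only nonzero entry is a $1$ in position $(j,i)$. For small $|z|$ with $z>-\nu q_*$, let $M_z$ give to the matrix $E_{ji}\otimes\ue^{t\sigma_i}$ the weight $\nu q_{ij}\ue^{-(z+\nu q_i)t}\ud t$. A product of such matrices vanishes unless the states match. Hence $I_k(M_z)$ is the average of $\ue^{-zt}\|W(t)\|^n$ at the $k$-th jump, summed over the initial states. Since jumps occur at rate $\nu q_{i(t)}$,
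\[
 \sum_{k\ge1}I_k(M_z)=\sum_i\int_0^\infty\ue^{-zt}\big\langle\nu q_{i(t)}\|W(t)\|^n\big\rangle_i\,\ud t\;.
\]
The right-hand side converges for $z>\gamma$ and diverges for $z<\gamma$. Therefore
\begin{equation} \label{crit}
 \rho(M_z)<1\ \Longrightarrow\ \gamma\le z\;,\qquad \rho(M_z)>1\ \Longrightarrow\ \gamma\ge z\;.
\end{equation}

\subsection{Reduced matrices} \label{red}

We now look for a conjugation after which $M_z$ has a limit. For $\ell\in L_i$ and $q_{ij}>0$, let $\sB_{\ell j}=E_{ji}\otimes B_\ell$. Nonzero products of these matrices correspond to open words, and products with nonzero trace correspond to loops. We give each mode the cost
\[
 v_\ell=(K-h_\ell)/n\;,
\]
and denote by $v(w)$ the total cost of a word or of the corresponding product. By (\ref{K}), $v\ge0$ on loops.

The cost is bounded below on all open words. To see this, bring the $\sB_{\ell j}$ simultaneously to block-triangular form, with diagonal blocks irreducible over $\mathbb C$. A nonzero product has a nonzero term in its block expansion. It therefore splits into at most $D$ pieces, separated by single factors, such that each piece $X$ has a nonzero diagonal block. By Burnside's theorem, the products of fewer than $D^2$ factors (including the empty one) span all the matrices in this block. For one of them, $Y$, that block of $YX$ has nonzero trace. Then $YX$ is not nilpotent, so one of its powers is a loop, and $v(X)\ge-v(Y)\ge-C$. Summing over the pieces and the separating factors proves the bound.

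For a nonzero $x\in\mathbb C^d$ we can therefore define a finite \emph{level}
\[
 u_i(x)=\inf\{v(w):\ w\text{ is empty or starts in state }i,\ B_wx\ne0\}\;,
\]
and we put $u_i(0)=+\infty$. The level is unchanged by nonzero scalar factors, and $u_i(x+x')\ge\min\{u_i(x),u_i(x')\}$. The sets $\{u_i\ge c\}$ thus form a flag of subspaces. In a basis adapted to this flag, the level of a vector is the smallest level among the basis vectors that appear in it. Moreover, placing $\ell$ in front of a word shows that $u_i(x)\le v_\ell+u_j(B_\ell x)$ whenever $\ell\in L_i$ and $q_{ij}>0$.

We collect the $N$ adapted bases into one basis of $\mathbb C^D$, with levels $u_1,\dots,u_D$. The last inequality becomes
\begin{equation} \label{gap}
 (\sB_{\ell j})_{\kappa\iota}\ne0\ \Longrightarrow\ v_\ell+u_\kappa-u_\iota\ge0\;.
\end{equation}
Only (\ref{gap}) will be used, so any basis and levels satisfying it will do. We call $v_\ell+u_\kappa-u_\iota$ the gap of the entry, and define the \emph{reduced matrix} $\rB_{\ell j}$ by keeping the entries with zero gap. With $T_\epsilon=\diag(\epsilon^{u_\iota})$,
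\begin{equation} \label{conj}
 \sB^\epsilon_{\ell j}\equiv\epsilon^{v_\ell}T_\epsilon\sB_{\ell j}T_\epsilon^{-1}\to\rB_{\ell j}\quad\text{as }\epsilon\to0\;.
\end{equation}

If $K>1$, some product of at most $D^2$ reduced matrices has nonzero trace. Suppose otherwise. These products span the algebra generated by the $\rB_{\ell j}$, so all its elements are traceless, together with their powers. The algebra is then nilpotent, and all products of $D$ reduced matrices vanish. Gaps add up along a product. Hence every nonzero entry of a product of $D$ matrices $\sB_{\ell j}$ has a positive total gap, at least some $\delta>0$. Every open word then satisfies $v(w)\ge\delta\lfloor|w|/D\rfloor-C$. The powers of a loop are open, so every loop has $v(w)/|w|\ge\delta/D$. This contradicts (\ref{K}) when $K>1$.

A reduced product with nonzero trace has $v(w)=0$ by (\ref{gap}), and has the same trace as the original product. It is therefore a loop with $h(w)/|w|=K$. This proves that loops with $|w|\le D^2$ suffice in (\ref{K}). In particular, $K(n)$ is convex and piecewise linear with rational coefficients, and $1\le K\le1+n(d-1)$.

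\subsection{Slow limit}

Put $\epsilon=\nu^{1/K}$ and $z=y\epsilon$, with $y>y_*$ fixed, where
\[
 y_*=0,\quad y_i=y\quad\text{if }K>1\;;\qquad y_*=-q_*,\quad y_i=y+q_i\quad\text{if }K=1\;.
\]
Then $(z+\nu q_i)/\epsilon\to y_i$, and $y_i>0$ in every state that has a leading mode. We conjugate $M_z$ by $T_\epsilon$ and move the factor $\nu$ from the weight into the matrix. Since $\nu^{1/n}=\epsilon^{v_\ell}\epsilon^{h_\ell/n}$, the matrix becomes
\begin{equation} \label{split}
 \epsilon^{1/n}\sum_{\ell\in L_i\text{ leading}}(\epsilon t)^{m_\ell}\ue^{\mu_\ell t}\sB^\epsilon_{\ell j}
 +\sum_{\ell\in L_i\text{ damped}}t^{m_\ell}\ue^{\mu_\ell t}\sB^\epsilon_{\ell j}\;,
\end{equation}
with weight $q_{ij}\ue^{-(z+\nu q_i)t}\ud t$.

For $t<\epsilon^{-1/2}$, the $n$-th power of the norm of the first term integrates to $O(\epsilon^{1/2})$. There the exponential weight tends uniformly to $1$, and the second term converges in $L^n(\ud t)$ by (\ref{conj}). For $t>\epsilon^{-1/2}$, the integral of the second term is exponentially small. In the first term, the prefactor $\epsilon^{1/n}$ turns $\ud t$ into $\ud\tau$, with $\tau=\epsilon t$. By Weyl's theorem, the phases $\chi_\ell=\ue^{\mu_\ell\tau/\epsilon}$ become independent of $\tau$. Their law $\ud\chi$ is the uniform one on the torus that is the closure of their trajectory.

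We thus obtain a limit measure $\bar M_y$. For each pair with $q_{ij}>0$, it consists of long and short stays:
\begin{equation} \label{barM}
 \begin{array}{ll}
 \displaystyle\sum_{\ell\in L_i\text{ leading}}\tau^{m_\ell}\chi_\ell\,\rB_{\ell j}&\quad\text{with weight }q_{ij}\ue^{-y_i\tau}\ud\tau\,\ud\chi\;,\\[0.55cm]
 \displaystyle\sum_{\ell\in L_i\text{ damped}}t^{m_\ell}\ue^{(\mu_\ell-\alpha)t}\,\rB_{\ell j}&\quad\text{with weight }q_{ij}\,\ud t\;.
 \end{array}
\end{equation}
Empty sums are omitted, and we have restored $\alpha$ for later use.

The convergence holds for the integral of every continuous function $\varphi(X)$ that is homogeneous of degree $n$. Indeed, for every $\delta>0$ such a function obeys $|\varphi(X+Y)-\varphi(X)|\le\delta\|X\|^n+C_\delta\|Y\|^n$, so terms that are small in $L^n$ can be dropped. Equivalently, the measures weighted by $\|X\|^n$ and projected on the unit sphere converge weakly. Their $k$-fold products then converge too. Hence every $I_k$ converges, and (\ref{morris}) gives
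\begin{equation} \label{rhobar}
 \rho(M_{y\epsilon})\to\bar\rho(y)\equiv\rho(\bar M_y)\;.
\end{equation}

The scalar functions in each line of (\ref{barM}) are linearly independent, so the support of $\bar M_y$ has the same linear span as the $\rB_{\ell j}$. By (\ref{morris}), $\bar\rho$ vanishes identically if the reduced matrices generate a nilpotent algebra, and is positive for all $y>y_*$ otherwise.

For $K>1$, positivity follows from the previous subsection. Rescaling $\tau$ by $y$ multiplies $\rB_{\ell j}$ in (\ref{barM}) by $y^{-h_\ell/n}=y^{-K/n}y^{v_\ell}$. The factor $y^{v_\ell}$ is removed by conjugation with $T_y$. Thus $\bar\rho(y)=y^{-K}\bar\rho(1)$.

For $K=1$, suppose that $\bar\rho>0$. Then $\ln\bar\rho$ is convex in $y$, by H\"older's inequality applied to each $I_k$. As $y\to\infty$ only the short stays remain. Each of them lowers the level by $1/n$, so their long products vanish, and $\bar\rho(y)\to0$. Hence $\bar\rho$ is strictly decreasing.

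In all cases we can therefore define
\begin{equation} \label{g}
 g(n)=\inf\{y>y_*:\ \bar\rho(y)<1\}\;,\qquad\text{so that}\quad g(n)=\bar\rho(1)^{1/K}>0\ \text{ if }K>1\;.
\end{equation}
We have $\bar\rho(y)<1$ for $y>g$, and $\bar\rho(y)>1$ for $y_*<y<g$. Equations (\ref{crit}) and (\ref{rhobar}) then give $\gamma/\epsilon\to g$. If $g=y_*$, which requires $K=1$, the lower bound comes from (\ref{nojump}) instead. This proves (\ref{main}).

\subsection{Explicit amplitudes and negative orders}

Let $m$ be the largest $m_\ell$ among the leading modes. Suppose that each state has at most one leading mode with $m_\ell=m$, and that its matrix has rank one, $B_\ell=\bm r_i\bm l_i^{T}$. On the states that have such a mode, define
\[
 G_{ij}=q_{ij}\,|\bm l_j\cdot\bm r_i|^n\;,
\]
and let $\varrho(G)$ be its spectral radius. If $m=0$ or $\varrho(G)>0$, then $K=1+nm$, because a cycle of nonzero entries of $G$ is a loop. All costs are now non-negative, so all levels can be taken equal to zero. Only these rank-one modes survive in (\ref{barM}), and the integrals over $\tau$ factorize. Thus $\bar\rho(y)$ is the spectral radius of the matrix $\Gamma(1+nm)\,y_i^{-1-nm}G_{ij}$, and
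\begin{align}
 g(n)&=\big[\Gamma(1+nm)\,\varrho(G)\big]^{1/(1+nm)}&&\text{if }m\ge1,\ \varrho(G)>0\;,\label{gshear}\\
 g(n)&=\text{largest real eigenvalue of }G-\diag(q_i)&&\text{if }m=0\;.\label{gsimple}
\end{align}

The orders below $-d$ follow by a standard change of variables \cite{ZRMS84,FGV01}. The map $\bm e\mapsto W\bm e/|W\bm e|$ of the unit sphere has Jacobian $|\det W|/|W\bm e|^d$, whence
\[
 \int|W\bm e|^{-d-n}\ud\bm e=|\det W|^{-1}\int|W^{-1}\bm e|^n\ud\bm e\;.
\]
So $\gamma(-d-n)$ equals the $n$-th growth rate for the time-reversed chain with the matrices $-\sigma_i-n^{-1}(\tr\sigma_i)\Id$. Equation (\ref{main}) applies to the latter.

\section{Lyapunov exponents} \label{lyap}

We take the sequence $(i_r,\tau_r)$ stationary, so that state $i$ has probability $p_iq_i/\bar q$ and $\langle\tau_r\rangle=1/\bar q$. Let $W_k=\ue^{t_k\sigma_{i_k}}\cdots\ue^{t_1\sigma_{i_1}}$. The subadditive ergodic theorem \cite{K73} gives
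\begin{equation} \label{lk}
 \lambda=\nu\bar q\lim_{k\to\infty}\frac{\langle\ln\|W_k\|\rangle}k=\nu\bar q\inf_k\frac{\langle\ln\|W_k\|\rangle}k\;.
\end{equation}
Every path carries an open word, since the projectors of each state sum to the identity. Subwords of open words are open, so $S_k$ is also subadditive. Hence $\bar qS_k/k$ converges to $F$ almost surely and in the mean, and the limit in (\ref{F}) is an infimum. The function $F$ is convex, and $0\le F(\theta)-F(0)\le(d-1)\bar q\theta$ for $\theta\ge0$.

The same infimum shows that
\begin{equation} \label{naive}
 F(0)\le\sum_ip_i\alpha_i\;,
\end{equation}
with equality exactly when every path carries an open word with $\re\mu_{\ell_r}=\alpha_{i_r}$ for all $r$. Indeed, one path of length $k$ without such a word makes $\langle S_k(0)\rangle$ strictly smaller than $\langle\sum_r\tau_r\alpha_{i_r}\rangle$.

\subsection{Control of cancellations}

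Put $\phi_\ell(t)=t^{m_\ell}\ue^{t\re\mu_\ell}$ and $\phi_w=\prod_r\phi_{\ell_r}(t_r)$. Expanding $W_k$ by (\ref{modes}) gives
\begin{equation} \label{up}
 \|W_k\|\le d^k\max_w\|B_w\|\phi_w\;.
\end{equation}
We show that cancellations among the words cost only a constant per jump. For any fixed path and any complex matrices $X,Y$,
\begin{equation} \label{low}
 \langle\ln\|YW_kX\|\rangle\ge\big\langle\ln\max_w\|YB_wX\|\phi_w\big\rangle-Ck\;,
\end{equation}
where the average is over the durations, and $C$ does not depend on the path, $X$ or $Y$. The argument combines an estimate of the Cartan--Tur\'an type (cf.~\cite{N94}) with an iteration over the variables, as in Mahler's bounds for polynomials \cite{M62}.

First, in any finite-dimensional normed space of entire functions,
\begin{equation} \label{cartan}
 \int_0^1\ln^+\frac{\|f\|}{|f(t)|}\,\ud t\le C\qquad(f\ne0)\;,
\end{equation}
where $\ln^+=\max\{\ln,0\}$. Take $f_0$ of unit norm and a circle around $[0,1]$ on which it has no zeros. By Rouch\'e's theorem, all $f$ close to $f_0$ have the same number of zeros $z_j$ inside. The function $f(t)/\prod_j(t-z_j)$ is uniformly bounded away from zero on the circle, and hence inside it. Also $\int_0^1\ln^+(1/|t-z_j|)\,\ud t\le2$. This proves (\ref{cartan}) near $f_0$, and compactness of the unit sphere does the rest.

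Next consider one stay, of duration $t$ in state $i$, and a scalar function
\[
 f(t)=\sum_{\ell\in L_i}c_\ell t^{m_\ell}\ue^{\mu_\ell t}=\sum_\mu Q_\mu(t)\ue^{\mu t}\;.
\]
These functions form a translation-invariant space, and the projection on each $\mu$ commutes with translations. On each interval $[j,j+1]$, therefore, $|Q_\mu(t)\ue^{\mu t}|\le C\|f(j+\cdot)\|$. The density of $t$ varies by a bounded factor on such an interval. So (\ref{cartan}) gives $\langle\ln^+|Q_\mu\ue^{\mu t}/f|\rangle\le C$.

Now regard $Q_\mu$ as a polynomial in $\tau=\nu t$, of degree less than $d$. For $\tau\in[j,j+1]$, each of its monomials is at most $C(1+j)^{2d}$ times its maximum modulus on that interval. We apply (\ref{cartan}) to polynomials and sum over $j$ against the exponential density of $\tau$. This gives $\langle\ln^+|c_\ell t^{m_\ell}/Q_{\mu_\ell}|\rangle\le C$. Adding the two bounds, for every $\ell$ with $c_\ell\ne0$,
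\begin{equation} \label{one}
 \Big\langle\ln^+\frac{|c_\ell|\phi_\ell(t)}{|f(t)|}\Big\rangle\le C\;,
\end{equation}
uniformly in $\nu$ and in the coefficients.

Finally, we expand one stay at a time. Let $Z_r$ be the largest modulus of an entry of
\[
 \phi_{\ell_1}(t_1)\cdots\phi_{\ell_r}(t_r)\;Y\ue^{t_k\sigma_{i_k}}\cdots\ue^{t_{r+1}\sigma_{i_{r+1}}}B_{\ell_r}\cdots B_{\ell_1}X\;,
\]
maximized also over $\ell_1,\dots,\ell_r$. Fix all the durations except $t_r$. Then $Z_{r-1}=\max_J|f_J(t_r)|$ for finitely many functions $f_J$ of the above form, with coefficients $c_{J\ell}$, while $Z_r=\max_{J,\ell}|c_{J\ell}|\phi_\ell(t_r)$. For each $\ell$, choose the $J$ with the largest $|c_{J\ell}|$, and apply (\ref{one}) to that $f_J$. Summing over $\ell$ gives $\langle\ln^+(Z_r/Z_{r-1})\rangle\le C$. Summing over $r$ proves (\ref{low}), which is trivial if all the $YB_wX$ vanish.

We now put $\theta=\nu\ln(1/\nu)$, so that
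\begin{equation} \label{logphi}
 \nu\ln\phi_\ell(t_r)=\tau_r\re\mu_\ell+\theta m_\ell+\nu m_\ell\ln\tau_r\;.
\end{equation}
Since $\|B_w\|\le C^k$ and $\langle|\ln\tau_r|\rangle<\infty$, equations (\ref{lk}) and (\ref{up}) give, for all matrices,
\begin{equation} \label{upper}
 \lambda\le F(\theta)+C\nu\;.
\end{equation}

\subsection{Arbitrary strain}

The reverse bound needs more care, because a nonzero $B_w$ can be extremely small. We first assume that the $\sigma_i$ have no nontrivial common invariant subspace in $\mathbb C^d$. By Burnside's theorem, finitely many of their products span all matrices. Choose a path $\omega$ that contains the indices of each of these products as a subsequence, and whose last state can jump to state $1$. Both $\sigma_i$ and the identity are linear combinations of the $B_\ell$ with $\ell\in L_i$. Hence the $B_w$ over $\omega$ span all matrices, and $\max_w\|YB_wX\|\ge\|Y\|\|X\|/C$. Let $W_\omega$ be the evolution along $\omega$. Equation (\ref{low}) yields
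\begin{equation} \label{glue}
 \langle\ln\|YW_\omega X\|\rangle\ge\ln\|Y\|+\ln\|X\|-C/\nu\;.
\end{equation}

We cut the history into cycles. A cycle starts in state $1$ and consists of $k$ stays, followed by further stays until the chain has run through $\omega$ and jumped to state $1$. The cycles are independent and identically distributed. The mean number of further stays is bounded uniformly in $k$, so the mean duration of a cycle is $[k/\bar q+o(k)]/\nu$.

The evolution over a cycle is $W_\omega W'W_k$, where $W'$ describes the waiting period and $\langle\ln\|W'^{-1}\|\rangle\le C/\nu$. Given the sequence of states, the durations are independent. We can therefore apply (\ref{glue}) successively at the end of each cycle. Each cycle then contributes at least $\langle\ln\|W_k\|\rangle_1-C/\nu$ to the mean logarithm of the norm, so that
\[
 \lambda\ge\frac{\nu\langle\ln\|W_k\|\rangle_1-C}{k/\bar q+o(k)}\;.
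\]
At fixed $k$ there are finitely many nonzero $B_w$. Hence (\ref{low}) and (\ref{logphi}) give $\liminf_{\nu\to0}\nu\langle\ln\|W_k\|\rangle_1\ge\langle S_k(0)\rangle_1$. Letting $\nu\to0$ and then $k\to\infty$, we find $\liminf\lambda\ge F(0)$. This argument holds for complex matrices as well.

In general, we bring the $\sigma_i$ to a common block-triangular form with irreducible diagonal blocks, labelled by $\beta$. The exponent $\lambda$ is at least that of each block, so $\liminf\lambda\ge\max_\beta F_\beta(0)$. The $B_\ell$ are block-triangular too, and their diagonal blocks either vanish or are the mode matrices of the blocks.

Divide $sk$ stays into $s$ windows of length $k$. An open word has a nonzero term in its block expansion, along which the block label changes at most $d-1$ times. In all but $d-1$ windows, the subword is thus open for a single block, and contributes at most $\max_\beta S_k^\beta(0)$ to the sum in (\ref{F}). The other windows exceed this bound by at most $C$ times the largest sum of the $\tau_r$ in a window, whose mean is $o(s)$. Letting $s\to\infty$ gives
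\[
 F(0)\le\frac{\bar q}{k}\big\langle\max_\beta S_k^\beta(0)\big\rangle\;.
\]
By convergence in the mean, the right-hand side tends to $\max_\beta F_\beta(0)$ as $k\to\infty$. Together with (\ref{upper}), this proves (\ref{limit}).

The sum of the $r$ largest Lyapunov exponents is the senior exponent of the strain induced on antisymmetric tensors of rank $r$. That strain is again a telegraph noise. So (\ref{limit}) gives the limit of the whole Lyapunov spectrum.

\subsection{Rate of convergence}

Suppose that
\begin{equation} \label{dio}
 \|B_w\|\ge\ue^{-C|w|}\quad\text{for all open words}\;.
\end{equation}
Then (\ref{lk}), (\ref{low}) and (\ref{logphi}) give $\lambda\ge F(\theta)-C\nu$, which with (\ref{upper}) is (\ref{rate}). Convexity of $F$ then implies
\[
 \lambda=F(0)+F'(0^+)\,\nu\ln(1/\nu)+o\big(\nu\ln(1/\nu)\big)\;.
\]
If all the $\sigma_i$ are diagonalizable, $F$ is constant and the error is $O(\nu)$.

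Condition (\ref{dio}) holds if each $B_\ell$ has rank one or is the identity. Indeed, $\|B_w\|$ is then a product of at most $|w|+1$ nonzero numbers from a finite set. This covers simple eigenvalues in any dimension, and all matrices for $d=2$.

It also holds for algebraic entries, by Liouville's argument. Choose an integer $b$ such that all the entries of all the $bB_\ell$ are algebraic integers. A nonzero entry of $b^{|w|}B_w$ is an algebraic integer in a fixed number field, and all its conjugates are bounded by $C^{|w|}$. Their product is a nonzero integer, which gives (\ref{dio}).

Some condition is necessary. Take $d=3$ and four states, with jumps in both directions between state $0$ and each of the states $1,2,3$, and no other jumps. Let
\[
 \sigma_0=\diag(1,1,0)\;,\qquad\sigma_3=\diag(1,0,0)\;,\qquad
 \sigma_j=\Id-\binom{\bm b_j}{1}\binom{2\bm b_j}{-1}^{T}\quad(j=1,2)\;,
\]
with $\bm b_1=(0,1)$ and $\bm b_2=(-\sin\frac\vartheta2,\cos\frac\vartheta2)$. Each $\sigma_i$ is a projector, and is itself the mode matrix of its eigenvalue $\alpha_i=1$. The matrices $\sigma_0\sigma_1\sigma_0$ and $\sigma_0\sigma_2\sigma_0$ act on the first two coordinates as reflections, whose product is a rotation by $\vartheta$. The product of the $\sigma_i$ from one visit to state $3$ to the next is therefore $\cos(k\vartheta)\sigma_3$ for some integer $k$, and every $k\ge0$ occurs. Any path can be extended so as to start and end in state $3$. By the criterion following (\ref{naive}), $F(0)=1$ if $\vartheta/\pi$ is irrational, while $F(0)<1$ if $\cos k\vartheta=0$ for some $k$.

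Let $\psi(\nu)>0$ be any function tending to zero with $\nu$. Let $U_j$ be the set of angles for which $\lambda<1-\psi(\nu)$ at some $\nu<1/j$. It is open, because by (\ref{lk}) $\lambda$ is an infimum of continuous functions of $\vartheta$. It is dense, because by (\ref{limit}) it contains all the angles with some $\cos k\vartheta=0$. By Baire's theorem, $\bigcap_jU_j$ contains an angle with $\vartheta/\pi$ irrational. For this angle,
\[
 F(0)-\lambda>\psi(\nu)\quad\text{along a sequence }\nu\to0\;.
\]
Removing the traces makes the flow incompressible and leaves this difference unchanged. This completes the proof of (iii).

\section{2D case} \label{2d}

As a check, we apply the general formulas to the strain of \cite{FMA07},
\[
 \sigma=\begin{pmatrix}\xi_1&\xi_2+\sqrt2\,\xi_3\\ \xi_2-\sqrt2\,\xi_3&-\xi_1\end{pmatrix}\;.
\]
The three independent noises take the values $\pm a$, and each changes sign at rate $\nu/2$. Since $\sigma^2=0$, the modes are the identity ($m=0$) and $\sigma_i=\bm r_i\bm l_i^T$ ($m=1$), where we can choose $\bm l_i\perp\bm r_i$ with $|\bm l_i|^2=|\bm r_i|^2=2\sqrt2a$. Then $|\bm l_j\cdot\bm r_i|^2=|\tr\sigma_i\sigma_j|$. This equals $4a^2$ for a flip of $\xi_1$ or $\xi_2$, and $8a^2$ for a flip of $\xi_3$. All the rows of $G$ have the same sum, and (\ref{gshear}) gives
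\[
 \gamma(n)^{n+1}\sim\Gamma(n+1)\big(2^n+2^{3n/2-1}\big)a^n\nu\;.
\]
For $n=2,4,6,8$ the coefficient is $2^{n+1}$ times $2$, $36$, $1800$ and $181440$, which are the four values computed in \cite{FMA07}. The word with all $m_\ell=1$ is open on every path, so $F(\theta)=3\theta/2$ and $\lambda=\frac32\nu\ln(a/\nu)+O(\nu)$. The extrapolation $\lambda\propto\nu$ misses the logarithm, because the limits $\nu\to0$ and $n\to0$ do not commute.

A second incompressible flow shows that (\ref{naive}) can be strict. Take three pairwise non-parallel vectors $\bm e_i$, with indices modulo $3$, and define
\[
 \sigma_i\bm e_i=a\bm e_i\;,\qquad\sigma_i\bm e_{i-1}=-a\bm e_{i-1}\;.
\]
Let the strain jump from $i$ to $i+1$ at rate $\nu$. The stretching direction of one state is the compressing direction of the next. The compressing direction, instead, has components along both eigenvectors of the next state. A word is thus open exactly when it has no two consecutive stretching modes.

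It follows that $S_k=a(2V_k-\sum_r\tau_r)$, where $V_k$ is the largest sum of pairwise non-adjacent $\tau_r$ with $r\le k$. This is a known problem \cite{GNS06}, solved by $V_k=\max\{V_{k-1},V_{k-2}+\tau_k\}$. The increment $x_k=V_k-V_{k-1}$ equals $\max\{0,\tau_k-x_{k-1}\}$. It is therefore a unit exponential variable with some probability $\pi_k$, and zero otherwise. One has $\pi_k=\langle\ue^{-x_{k-1}}\rangle=1-\pi_{k-1}/2$, which tends to $2/3$. Hence
\begin{equation}
 \lambda=a/3+O(\nu)\;,
\end{equation}
although every state stretches at rate $a$ and the three matrices have no common eigenvector.

\section{3D case} \label{3d}

\subsection{Isotropic covariance}

The 3D counterpart of the model of \cite{FMA07} needs eight independent noises, and so has $256$ states. We measure time in units of $1/a$, so that $\xi_1,\dots,\xi_5$ and $\eta_1,\eta_2,\eta_3$ take the values $\pm1$. Each changes sign at rate $\nu/2$, and
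\begin{equation} \label{s3}
 \sigma\bm R=\Sigma\bm R+\sqrt{5/3}\;\bm\eta\times\bm R\;,\qquad
 \Sigma=\begin{pmatrix}\xi_4+\xi_5/\sqrt3&\xi_3&\xi_2\\ \xi_3&-\xi_4+\xi_5/\sqrt3&\xi_1\\ \xi_2&\xi_1&-2\xi_5/\sqrt3\end{pmatrix}.
\end{equation}
The covariance is $\langle\sigma_{ij}\sigma_{kl}\rangle=\frac23(4\delta_{ik}\delta_{jl}-\delta_{ij}\delta_{kl}-\delta_{il}\delta_{jk})$, as required for a homogeneous, isotropic and incompressible flow.

In every state $\tr\sigma=\tr\sigma^2=0$. Hence $\sigma^3=\Delta\,\Id$, with
\begin{equation} \label{det}
 \Delta=\det\sigma=\det\Sigma+\tfrac53\,\bm\eta\cdot\Sigma\bm\eta
 =c\,\xi_5+2\zeta_1\zeta_2\zeta_3+\tfrac{10}3(\zeta_1+\zeta_2+\zeta_3)\;,\qquad c=\frac4{3\sqrt3}\;.
\end{equation}
Here $\zeta_1=\xi_1\eta_2\eta_3$, and cyclically, are independent random signs. The law of $\Delta$ is symmetric. Its modulus takes the values $12\pm c$ with probability $1/8$ each, and $4/3\pm c$ with probability $3/8$ each. The eigenvalues are the three cube roots $\mu$ of $\Delta$, with rank-one projectors $P=(\Id+\sigma/\mu+\sigma^2/\mu^2)/3$.

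We show that all words are open. Let $\sigma$ and $\sigma'$ differ by one flip, and put $T_{jk}=\tr(\sigma'^j\sigma^k)$. For any choice of eigenvalues,
\begin{equation} \label{trPP}
 9\mu\mu'\tr P'P=T_{11}+3\mu\mu'+\frac{T_{12}}{\mu}+\frac{T_{21}}{\mu'}+\frac{T_{22}}{\mu\mu'}\;.
\end{equation}
One finds $T_{11}=-4$ for the flip of a $\xi$, and $T_{11}=20/3$ for the flip of an $\eta$. All the $T_{jk}$ lie in the field $\mathbb F=\mathbb Q(\sqrt3,\sqrt5,\sqrt{-1})$, which contains the cube roots of unity.

The determinants lie in $\mathbb Q(\sqrt3)$, and their norms to $\mathbb Q$ are $2^511^2/27$ or $2^5/27$. The power of $2$ shows that none of $\Delta$, $\Delta'$ and $\Delta\Delta'$ is a cube in $\mathbb Q(\sqrt3)$. Nor is any of them a cube in $\mathbb F$, which has degree $4$ over $\mathbb Q(\sqrt3)$. Each of $\mu\mu'$, $1/\mu$, $1/\mu'$ and $1/(\mu\mu')$ thus has a minimal polynomial over $\mathbb F$ of the form $x^3-\text{const}$, and so has zero field trace. The field trace of (\ref{trPP}) from $\mathbb F(\mu,\mu')$ to $\mathbb F$ is then a nonzero multiple of $T_{11}$. Hence $\tr P'P\ne0$. Since the projectors have rank one, all words are open.

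Equality therefore holds in (\ref{naive}). The largest real part of an eigenvalue is $|\Delta|^{1/3}$ for $\Delta>0$, and half of this for $\Delta<0$. So $F(0)=\frac34\langle|\Delta|^{1/3}\rangle$. Restoring $a$, equation (\ref{rate}) gives
\begin{equation} \label{l3}
 \lambda=\frac{3a}{32}\sum_\pm\Big[(12\pm c)^{1/3}+3\big(\tfrac43\pm c\big)^{1/3}\Big]+O(\nu)\;,
\end{equation}
where the first term is approximately $1.022\,a$.

For the moments, we set $a=1$ again. The leading modes belong to the states with $\xi_5=\zeta_1=\zeta_2=\zeta_3=1$, where $\alpha^3=\Delta=12+c$. Two such states are neighbours only through a flip of $\xi_4$. Thus $G$ splits into $2\times2$ blocks, with spectral radius $\frac12|\tr P'P|^{n/2}$, and $q_i=4$.

For this flip, $\sigma'=\sigma-2\xi_4\diag(1,-1,0)$. Using $\sigma^3=\Delta\,\Id$ and $\sigma_{ij}\sigma_{ji}=-2/3$ for $i\ne j$, we get
\[
 T_{12}=T_{21}=3\Delta-8/\sqrt3\;,\qquad T_{22}=-4(\sigma^2)_{33}=0\;.
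\]
We insert these values in (\ref{trPP}) with $\mu=\mu'=\alpha$, and use (\ref{gsimple}). For every real $n>0$,
\begin{equation} \label{g3}
 \gamma(n)=nAa-\nu\left[4-\frac12\left(1-\frac4{9A^2}-\frac{16}{9\sqrt3A^3}\right)^{n/2}\right]+o(\nu)\;,\qquad
 A=(12+c)^{1/3}\simeq2.337\;.
\end{equation}
The fractional power found in 2D is thus absent from the corresponding 3D model.

\subsection{A transition in the order of the moment}

The exponent $K(n)$ can have corners. Consider an incompressible flow that runs through the cycle $1\to2\to3\to4\to1$ at rate $\nu$, with $a,b>0$ and
\[
 \sigma_1=\begin{pmatrix}b&a&0\\0&b&0\\0&0&-2b\end{pmatrix},\qquad\sigma_3=\sigma_1^T\;,\qquad\sigma_2=\sigma_4=0\;.
\]
Here $\alpha=b$, and the modes of the two quiescent states are damped. The best loop takes the mode $m=1$ in states $1$ and $3$. So $K=\max\{1,(n+1)/2\}$.

For $n<1$ every loop has a positive cost. The reduced matrices then generate a nilpotent algebra, and $g=-q_*=-1$. For $n\ge1$, condition (\ref{gap}) holds with level $0$ in states $1$ and $3$, and level $K/n$ in states $2$ and $4$. Only the modes of the best loop survive in (\ref{barM}), and $\bar\rho(y)^2=\Gamma(n+1)a^n/(nb\,y_1^{n+1})$. Therefore
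\begin{equation}
 \gamma(n)-nb=\left\{\begin{array}{ll}
 -\nu+o(\nu)&\text{for }0<n<1\;,\\[0.15cm]
 \big(\sqrt{a/b}-1\big)\nu+o(\nu)&\text{for }n=1\;,\\[0.15cm]
 \big[\Gamma(n+1)a^n\nu^2/(nb)\big]^{1/(n+1)}[1+o(1)]&\text{for }n>1\;.
 \end{array}\right.
\end{equation}
Rare jumps thus lower the growth rates of the low moments and raise those of the high ones, with different powers of $\nu$.

\section{Conclusions} \label{conc}

We have determined the slow limit of pair separation for an arbitrary multi-valued telegraph strain in any dimension. The growth rates obey (\ref{main}), with the exponent (\ref{K}) and the amplitude (\ref{g}). The power $1/(n+1)$ of the 2D model is one case of this formula, in which a loop is made entirely of simple shears. The Lyapunov exponent always has the limit (\ref{limit}). It obeys the sharper law (\ref{rate}) under conditions that cannot be dropped for $d\ge3$. For the 3D model with isotropic covariance, the results take the closed forms (\ref{l3}) and (\ref{g3}).

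Our method does not cover the orders $-d\le n<0$, which depend on rare near-cancellations rather than on the average estimate (\ref{low}). Nor is (\ref{main}) claimed to be uniform as $n\to0$ or $n\to\infty$. These two extensions would be needed to obtain the Cram\'er function of a general slow telegraph flow.

\end{document}
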